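# Single-Exponential Algorithms and a Dichotomy for General Factors with Few Unrestricted Vertices

Claude

*Autonomous unpublished manuscript*

## Abstract

The general factor problem asks for a spanning subgraph in which the degree of every vertex belongs to a prescribed list. Gutin, Kim, Soleimanfallah, Szeider and Yeo solved it for bipartite graphs $(U\uplus V,E)$ with singleton lists on $U$, in time doubly exponential in $k=|V|$. We reduce this to $2^k n^{O(1)}$.

We then remove both hypotheses. In any graph where all but $k$ lists have gaps of length at most one, a general factor can be found in randomized time $2^{O(k)}n^{O(1)}$. Time $3^k n^{O(1)}$ suffices if these lists are intervals or parity intervals. The gap condition is best possible: every list that violates it makes the problem W[1]-hard. Lowering the base 2 or the base 3 would give an exponentially faster algorithm for CNF satisfiability with unrestricted clause width.

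## 1 Introduction

Matchings, regular factors and factors with degree bounds are all special cases of the following problem of Lovász [8].

> GENERAL FACTOR
>
> *Instance:* A graph $G$ and a list $K(v)$ of integers for every vertex $v$.
>
> *Question:* Is there a set $F\subseteq E(G)$ with $d_F(v)\in K(v)$ for all $v$?

A list has a *long gap* if two of its successive elements differ by at least 3. The problem is NP-hard, but Cornuéjols [3] solved it in polynomial time when no list has a long gap. Following Sebő [15], we call intervals and parity intervals $\{a,a+2,\dots,b\}$ *classical* lists.

Gutin et al. [5] considered bipartite graphs $(U\uplus V,E)$ with singleton lists on $U$ and arbitrary lists on $V$. They proved fixed-parameter tractability for $k=|V|$, with running time $2^{k^22^k+k^2}(k+1)^{k2^k+k}n^{O(1)}$. They also showed that lists of size two on $U$ lead to W[1]-hardness, and proposed to study lists from a fixed class, in analogy with Cornuéjols's dichotomy.

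We designate $k$ vertices as *terminals*. Their lists are arbitrary, and only the other lists are restricted. Our results are as follows.

> GENERAL FACTOR with $k$ terminals is
>
> (1) solvable in time $2^kn^{O(1)}$ if the terminals form one side of a bipartite graph and the other lists are intervals;
>
> (2) solvable in randomized time $3^kn^{O(1)}$, on all graphs, if the other lists are classical;
>
> (3) solvable in randomized time $2^{O(k)}n^{O(1)}$, on all graphs, if the other lists have no long gap;
>
> (4) W[1]-hard if all other lists equal any one fixed list with a long gap, even if the terminals form one side of a bipartite graph.

Results (3) and (4) classify every class of lists. The bases in (1) and (2) are optimal, already when all other lists are $\{1\}$, unless CNF formulas with $N$ variables and $m$ clauses can be decided in time $(2-\varepsilon)^Nm^{O(1)}$ (randomized time, for (2)).

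The application in [5] is the extended global cardinality constraint of constraint programming. Its consistency problem is the bipartite case with $K(u)=\{1\}$ on $U$, where $V$ is the set of values. Thus consistency can be decided in time $2^{|V|}n^{O(1)}$, and the lower bound applies to this very problem.

### 1.1 Related Work

We know of no earlier improvement of the algorithm in [5]. Bojikian et al. [1] recently used it, with its original running time, to compute degree-constrained spanning trees. Marx, Sankar and Schepper [11] studied the parameters treewidth and cutwidth. For weighted instances without long gaps, see Kobayashi [6] and Shao and Xu [16].

Chen, Jiang and Zhu [2] report a subexponential algorithm for EXACT-ONE HITTING SET, which is the bipartite case $K(u)=\{1\}$, $K(v)=\{0,d(v)\}$. In view of this, our lower bounds assume nothing about formulas of bounded width.

We build on Lovász's structure theorem [8]. The cancellation in Section 2.1 is a relative of the Brianchon–Gram decomposition of polymatroids due to Derksen and Fink [4]. The recursion in Section 2.4 is modelled on the convolution formula of Kook, Reiner and Stanton [7]. The encoding of pairs by degrees in Section 3.1 comes from [5].

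### 1.2 Notation and Preliminaries

Graphs are simple, and $n=|V(G)|+|E(G)|$. Input lists are nonempty subsets of $\{0,\dots,d(v)\}$; auxiliary lists may leave this range. We write $[\,\cdot\,]$ for the indicator of a statement and $x(Z)=\sum_{v\in Z}x_v$. Our randomized algorithms answer YES only when they have found a factor, and they succeed with probability at least $2/3$.

Let $I=(G,K)$ have terminal set $T$. A *profile* is a vector $x\in\prod_{v\in T}K(v)$. The instance $I_x=(G,K_x)$ arises by giving each terminal $v$ the list $\{x_v\}$. For weights $w(v,a)$ we put $w(x)=\prod_v w(v,x_v)$.

For a non-terminal $u$, the instance $I^{u,j}$ arises by giving $u$ the list $\{j\}$. A *hole* of $u$ is an integer $r\notin K(u)$ with $r\pm1\in K(u)$. A *step* is a pair $(u,b)$ with $u\notin T$ and $b,b+1\in K(u)$.

The *deficiency* of an edge set $F$ is $\sum_v\operatorname{dist}(d_F(v),K(v))$. Its minimum is $\delta(I)$, and edge sets attaining it are *optimal*. If no list has a long gap, an optimal edge set can be found in polynomial time [3], [15, Section 3.1].

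## 2 Fixed-Parameter Tractability

In this section we prove the following three theorems.

**Theorem 1.** *For bipartite graphs $(U\uplus V,E)$ with interval lists on $U$, GENERAL FACTOR can be decided deterministically in time $2^{|V|}n^{O(1)}$.*

**Theorem 2.** *If all but $k$ lists are classical, GENERAL FACTOR can be solved in randomized time $3^kn^{O(1)}$.*

**Theorem 3.** *If at most $k$ lists have a long gap, GENERAL FACTOR can be solved in randomized time $2^{O(k)}n^{O(1)}$.*

Throughout the section, only terminals may have lists with long gaps.

### 2.1 Counting under Submodular Constraints

Let $\varphi$ be a submodular function on the subsets of $S$, with $\varphi(\emptyset)=0$. Call $R\subseteq S$ *$\varphi$-positive* if $\varphi(Z)>0$ for all nonempty $Z\subseteq R$.

**Lemma 1.** *If $v$ lies outside the largest minimizer $Z^*$ of $\varphi$, then $R$ is $\varphi$-positive if and only if $R\setminus\{v\}$ is.*

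*Proof.* Suppose $v\in Z\subseteq R$ and $\varphi(Z)\le0$. Then $\varphi(Z\cap Z^*)\le\varphi(Z)+\varphi(Z^*)-\varphi(Z\cup Z^*)<0$. So $Z\cap Z^*$ is a nonempty violating set that avoids $v$. □

**Proposition 1.** *Let $f$ be a given integral submodular function on $S=\{v_1,\dots,v_k\}$ with $f(\emptyset)=0$. Let the lists $K(v_i)$ have entries of absolute value $n^{O(1)}$, with weights in a commutative ring. For $R\subseteq S$ put $p_R=\sum_x w(x)z^{x(R)}$, summed over those $x\in\prod_{v\in R}K(v)$ for which $R$ is $(f-x)$-positive. Then all $p_R$ can be computed with $2^kn^{O(1)}$ ring operations.*

*Proof.* We have $p_\emptyset=1$. Let $R\neq\emptyset$. The coefficient of $z^j$ in $p_R$ vanishes for $j\ge f(R)$.

If $x(R)<f(R)$, then $R$ does not minimize $f-x$ among its subsets. By Lemma 1, it then has equally many positive subsets of even and of odd size. Put $g_v=\sum_a w(v,a)z^a$. For $j<f(R)$, it follows that the coefficient of $z^j$ vanishes in
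$$\sum_{R'\subseteq R}p_{R'}\prod_{v\in R\setminus R'}(-g_v).$$

We evaluate these sums by Yates's method. Let $p_R^i$ be the part with $R\setminus R'\subseteq\{v_1,\dots,v_i\}$. Then $p^0_R=p_R$ and
$$p_R^i=p_R^{i-1}-[v_i\in R]\,g_{v_i}\,p^{i-1}_{R\setminus\{v_i\}}.$$
Thus $p_R^k-p_R$ is available from smaller sets. It determines $p_R$, and then all $p_R^i$. □

*Proof of Theorem 1.* Let $K(u)=\{a_u,\dots,b_u\}$ for $u\in U$. Form a network in which $u$ supplies $b_u$ units and every edge has capacity 1. Add to $V$ a vertex $v_0$ with list $\{0,\dots,|E|\}$, and join each $u$ to it with capacity $b_u-a_u$. Put
$$f(Z)=\sum_{u\in U}\min\bigl(b_u,\operatorname{cap}(u,Z)\bigr).$$
This function is submodular. By the max-flow min-cut theorem, a factor exists if and only if some profile satisfies $x(V)=\sum_u b_u$ and $x(Z)\le f(Z)$ for all $Z\subseteq V$. Adding 1 to $f$ on nonempty sets preserves submodularity and makes the inequalities strict. Proposition 1 with unit weights now counts these profiles. □

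### 2.2 Barriers and Decompositions

A *signing* $X$ consists of disjoint vertex sets $X^+$ and $X^-$. We view it as a $\{0,\pm1\}$-vector with support $\underline X$, and write $X\le Y$ if $Y$ extends $X$.

The instance $I/X$ arises by deleting $\underline X$ and lowering each remaining list by the number of edges from its vertex to $X^+$. Its components are the *pieces* of $X$. To keep a single scale, we add these edges back whenever we quote degrees, lists or profiles of a piece.

A *barrier* $P=(X,\mathcal D)$ is a signing with a set $\mathcal D$ of its pieces, called its *members*. Their vertices form the set $V(P)$. The *tokens* of $P$ are its members and the edges between $X^+$ and $X^-$. For $Z\subseteq\underline X$, let $N(Z)$ be the set of tokens adjacent or incident to $Z$. Given a profile $x$, put
$$c_x(v)=\begin{cases}d_G(v)-\min K_x(v),&v\in X^+,\\ \max K_x(v),&v\in X^-,\end{cases}$$
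$$\varphi_x(Z)=|N(Z)|-c_x(Z),\qquad \operatorname{val}_x(P)=\#\text{tokens}-c_x(\underline X).$$
The function $\varphi_x$ is submodular. Two facts follow directly from the definitions.

- *Releasing* $Z\subseteq\underline X$, that is, removing its signs and dropping the members adjacent to it, lowers the value by $\varphi_x(Z)$.
- A barrier of $I/X$ becomes a barrier of $I$ when we add the signs of $X$. This raises its value by $\operatorname{val}_x(X,\emptyset)$, and preserves $\varphi_x$ on sets disjoint from $\underline X$.

For an edge set $F$, the *$X$-cost* of $v$ is
$$\min K_x(v)-d_F(v)\ \text{ on }X^+,\qquad d_F(v)-\max K_x(v)\ \text{ on }X^-,\qquad \operatorname{dist}(d_F(v),K(v))\ \text{ elsewhere}.$$
Note that unsigned terminals may use their whole lists. The cost never exceeds $\operatorname{dist}(d_F(v),K_x(v))$.

An edge *loads* an end in $X^+$ if it is outside $F$, and an end in $X^-$ if it is in $F$. The cost of a signed vertex $v$ equals its load minus $c_x(v)$.

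**Lemma 2.** *Let $P=(X,\mathcal D)$ be a barrier. Either $F$ restricts to a factor of a member, or $\operatorname{val}_x(P)$ is at most the total $X$-cost of $\underline X\cup V(P)$.*

*Proof.* Every edge token loads one of its ends. If $F$ does not restrict to a factor of a member, then that member has a loading edge to $\underline X$ or a vertex of cost at least 1. □

For a piece $D$ and a vertex $u$ of $D$, let $L_u(D,x)$ be the set of degrees of $u$ in those edge sets of $D$ that give every other vertex $v$ a degree in $K_x(v)$. The piece is *critical at $x$* if, for every $u$, this set avoids $K_x(u)$ but meets both $K_x(u)+1$ and $K_x(u)-1$. So a critical piece can satisfy all its vertices when any one of its edges to $\underline X$ is loading and the others are not.

A barrier $(X,\mathcal D)$ is a *decomposition at $x$* if:

- **(D1)** every member is critical at $x$;
- **(D2)** $\underline X$ is $\varphi_x$-positive;
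- **(D3)** for every signing $Y$ of the union $C$ of the other pieces, $C$ has an edge set in which no vertex has positive $Y$-cost.

Each decomposition that we compute comes with a polynomial-time procedure for (D3). A decomposition is *exact* if no member has a factor, with the terminals using their whole lists. It is *balanced* if it signs no terminal. In that case its value does not depend on the profile.

We use the following theorem; see also [9] and [10, Section 2].

**Structure Theorem** (Lovász [8]). *Suppose no list has a long gap, and let $S(v)$ be the set of degrees of $v$ in optimal edge sets. Let $C=\{v:S(v)\subseteq K(v)\}$. Outside $C$, put $v$ in $X^+$ if $\max S(v)\le\min K(v)$, in $X^-$ if $\min S(v)\ge\max K(v)$, and in $D$ otherwise. Then no edge joins $C$ to $D$. The components of $G[D]$ are pieces of $X$ without factors, and the barrier with these members has value $\delta(I)$. For $v\in D$, the set $S(v)$ is an interval that contains no two consecutive integers of $K(v)$.*

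**Lemma 3.** *A decomposition at any given profile $x$ can be computed in polynomial time.*

*Proof.* Apply the Structure Theorem to $I_x$. The count in Lemma 2 is tight for every optimal edge set. Hence signed vertices have nonnegative cost, and only tokens load them. Moreover, each member has either one loading edge and deficiency 0, or no loading edge and deficiency 1.

In particular $C$ has a factor at $x$, which gives (D3). For (D2), take an optimal edge set in which some vertex of $Z$ has positive cost. Then more than $c_x(Z)$ tokens load $Z$.

For (D1), let $u$ lie in a member. Every $j\in S(u)\setminus K_x(u)$ belongs to $L_u$ and has distance 1 from $K_x(u)$. Take such a $j$. Then $j+1\in K_x(u)$ unless $j=\max K_x(u)+1$. In that case the interval $S(u)$ contains $j-1$ and $j-2$, so $j-2\notin K_x(u)$, and $j-2$ serves instead. The other direction is symmetric.

To compute the barrier, shift the list of $v$ by $-1$ and by $+1$. The minimum deficiency drops only under the first shift on $X^+$, only under the second on $X^-$, under both on $D$, and under neither on $C$. □

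**Lemma 4.** *Let $(X,\mathcal D)$ be a decomposition at $x$ of value $t$, and let $Y$ be a signing. In polynomial time we can construct each of the following:*

*(a) an edge set of total $Y$-cost at most $t$;*

*(b) for $u\in D\in\mathcal D$ and $j\in L_u(D,x)$, an edge set in which $u$ has degree $j$ and the other vertices have total $Y$-cost at most $t-1$;*

*(c) for $u\in\underline X$, an edge set in which $u$ has $X$-cost $e\ge1$ and the other vertices have total $Y$-cost at most $t-e$.*

*Proof.* By (D2) and Hall's theorem, tokens can be assigned to neighbouring signed vertices so that each $v$ receives at least $c_x(v)$. Since (D2) is strict, we can also avoid $D$ in (b), or give $u$ more than $c_x(u)$ in (c). Assign the remaining edge tokens arbitrarily.

Let each assigned token load its vertex once, and let no other edge be loading. By (D1), satisfy all vertices of the assigned members. In each unassigned member, satisfy all vertices but one, which is off by 1. In (b), use degree $j$ at $u$ instead. On $C$ use (D3).

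The $X$-costs on $\underline X$ are nonnegative and bound the $Y$-costs. Together with the number of unassigned members, they sum to $t$. □

With $Y=0$, part (a) gives an edge set of deficiency at most $t$.

**Lemma 5.** *Given a decomposition at $x$ and a factor of a member $D$, we can compute in polynomial time a decomposition at $x$ with fewer members, no new signs, and value smaller by 1. It is also a decomposition at the profile obtained from $x$ by using the degrees of the factor on $D$.*

*Proof.* Drop $D$ from the members. Now $\varphi_x\ge0$. Let $Z^*$ be the largest set with $\varphi_x(Z^*)=0$, and release it. The value is as claimed, and (D2) follows from the maximality of $Z^*$.

We verify (D3). For $v\in Z^*$ we have $c_x(v)\ge\varphi_x(Z^*\setminus\{v\})\ge0$. Hall's theorem therefore assigns all tokens of $N(Z^*)$ to $Z^*$, exactly $c_x(v)$ to each $v$. As in Lemma 4, this satisfies $Z^*$ and the members dropped with it, without loading any remaining signed vertex. The old set $C$ is treated as before.

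On $D$ use the factor if $Y$ signs no vertex of $D$. Otherwise use criticality to give one signed vertex negative $Y$-cost and to satisfy the rest at $x$. At the modified profile, the factor works for every $Y$. □

We call this operation a *repair*. Repeated repairs show that every profile has an exact decomposition. Repairs preserve balance.

**Lemma 6.** *Let $P=(X,\mathcal D)$ be a decomposition at $x$, and let $Q=(Y,\mathcal E)$ be a barrier. In polynomial time we either find a factor of a member of $Q$, or confirm the following: $\operatorname{val}_x(Q)\le\operatorname{val}_x(P)$, and in case of equality $V(P)\subseteq V(Q)$ and $Y$ agrees with $X$ on $\underline X\setminus V(Q)$.*

*Consequently, two distinct decompositions yield a factor of a member of one of them, if they are at the same profile or are both balanced.*

*Proof.* Apply Lemma 2 for $Q$ to the edge sets of Lemma 4. Part (a) gives the inequality. In case of equality, the vertex $u$ in (b) or (c) must lie in $\underline Y\cup V(Q)$ and have positive $Y$-cost. In (b), if $u\in\underline Y$, criticality lets us make this cost negative. Hence $u\in V(Q)$. In (c), the cost is negative if $Y_u=-X_u$.

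For the last claim, apply the first in both directions. □

So the exact decomposition at a profile is unique. Also, an instance has at most one exact balanced decomposition, and by Lemmas 2 and 4 its value is $\delta(I)$.

For a piece $D$ with $b_D$ edges to $X^+$, define
$$\pi_D(x)=1+b_D+\sum_{v\in D}\min K_x(v)\pmod 2.$$

**Lemma 7.** *Let $D$ be critical at $x$, and write $L_u=L_u(D,x)$ for its non-terminals $u$.*

*(a) For each step $(u,b)$, the set $L_u$ lies entirely below $b$ or entirely above $b+1$.*

*(b) For $j=\max L_u+1$, the decomposition of $D^{u,j}$ at $x$ given by Lemma 3 has value 1 and gives $u$ the sign $+$. The same holds for $j=\min L_u-1$ with the sign $-$.*

*(c) The number of steps $(u,b)$ in $D$ with $L_u$ above $b$ has parity $\pi_D(x)$.*

*Proof.* We work in $D_x$, where members of decompositions have no factors. Let $i\in L_u$ with $i+1\notin L_u$, and consider the decomposition obtained when $u$ has the list $\{i+1\}$. Its value is positive by Lemma 4(a). Apply Lemma 2 to an edge set that realizes $i$. The value must be 1, and $u$ has the sign $+$ or lies in a member.

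In the first case Lemma 2 gives $i=\max L_u$. In the second, Lemma 4(b) gives $i+2\in L_u$. With the symmetric argument this proves (b). It also shows that $L_u$ has no long gap, which implies (a).

For (c), take an edge set that satisfies all vertices except one, whose degree is one below a list value. Let $y_v\in K_x(v)$ be the degrees, with this one raised by 1. Then $\sum_v y_v\equiv1+b_D$. For each non-terminal $u$ we have
$$\min L_u-1\le y_u\le\max L_u+1.$$
This is clear for the exceptional vertex, and follows from (b) and Lemma 2 for the others. Hence, for a step $(u,b)$, we have $y_u>b$ exactly when $L_u$ lies above $b$. Finally, $y_u-\min K(u)$ has the parity of the number of steps $(u,b)$ with $b<y_u$. □

A *state* is a signing of terminals, and the state of a barrier is the restriction of its signing to $T$. There are $3^k$ states. A *decomposition over $\tau$* is a decomposition of $I/\tau$, viewed as a barrier of $I$. Equivalently, its signing $X$ extends $\tau$, conditions (D1) and (D3) hold, and $\underline X\setminus\underline\tau$ is $\varphi_x$-positive.

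Both remaining algorithms process the instances $I/\tau$ in order of decreasing $|\underline\tau|$. The next lemma shows how earlier instances are used.

**Lemma 8.** *Suppose we know an optimal edge set of $I/\sigma$ for every state $\sigma\neq0$ for which $I/\sigma$ has a balanced decomposition. Given a profile $x$, we can do the following in polynomial time.*

*(a) Compute a decomposition at $x$ that is exact or balanced.*

*(b) Given also a balanced decomposition $P$, find either a factor of a member of $P$, or a decomposition $R$ at $x$ such that $R=P$ or $R$ is exact, unbalanced and of value at least $\operatorname{val}(P)$.*

*Proof.* (a) Start with Lemma 3. Suppose the current decomposition has state $\sigma\ne0$. It is then a balanced decomposition of $I/\sigma$. If its value there exceeds $\delta(I/\sigma)$, the known edge set yields a factor of a member by Lemma 2. We repair and repeat. Otherwise it is exact, since a repair in $I/\sigma$ would lead to deficiency below $\delta(I/\sigma)$.

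(b) Let $R$ be given by (a). If its value is less than that of $P$, Lemma 6 gives a factor of a member of $P$. If $R$ is balanced and differs from $P$, Lemma 6 gives a factor of a member of $P$ or of $R$. In the latter case we repair $R$ and repeat. □

### 2.3 Classical Lists

Let $m_\sigma(x)$ be the value, in $I$, of the exact decomposition over $\sigma$ at $x$. By Lemmas 3–5, $\min_x m_0(x)=\delta(I)$.

**Lemma 9.** *If $t\ge\delta(I)$, then $\sum_\sigma(-1)^{|\underline\sigma|}[m_\sigma(x)>t]=0$ for every profile $x$.*

*Proof.* Group the states by the exact decomposition over them. Fix such a barrier $P=(X,\mathcal D)$ of value greater than $t$. Its group consists of the states $\sigma\le X$ for which $\underline X\setminus\underline\sigma$ is $\varphi_x$-positive.

Releasing the largest minimizer $Z^*$ of $\varphi_x$ gives a barrier of value greater than $\delta(I)$ whose members have no factors. By Lemma 2, applied to an optimal edge set, this barrier signs some terminal $v$. Thus $v\in\underline X\setminus Z^*$. By Lemma 1, adding or removing the sign of $v$ pairs off the group. □

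*Proof of Theorem 2.* We show how to count profiles, how to extract them, and how to use them.

*Counting.* Write $m_\sigma(x)=\langle\sigma,x\rangle+e_\sigma(x)$. Then $e_\sigma$ depends only on the unsigned terminals, and $\min e_\sigma$ differs from $\delta(I/\sigma)$ by a known constant. Let $W_\tau^0(s)=\sum_xw(x)[e_\tau(x)>s]$, summed over the profiles of $I/\tau$. With $T=\{v_1,\dots,v_k\}$, put
$$W^i_\tau(s)=W^{i-1}_\tau(s)-[v_i\notin\underline\tau]\sum_{\epsilon=\pm1}\ \sum_{a\in K(v_i)}w(v_i,a)\,W^{i-1}_{\tau+\epsilon v_i}(s-\epsilon a).$$
Only $|s|=O(n)$ matters. For $s\ge\min e_\tau$, Lemma 9 applied to $I/\tau$ says that $W_\tau^k(s)=0$. This determines $W^0_\tau(s)$ from larger states in polynomial time. For smaller $s$, the value $W^0_\tau(s)$ is the total weight.

*Extracting.* Use weights $z^{\rho(v,a)}\in\mathrm{GF}(2)[z]$, with independent uniform $\rho(v,a)\in\{1,\dots,4n\}$. Repeat the computation for every way of fixing the values of at most two terminals.

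Consider a set of profiles of the form $\{x:e_\tau(x)\le s,\ x(S)\equiv p \pmod 2\}$. Modulo 2, the parity condition is an affine combination of the indicators $[x_v=a]$. So we know the parity of the number of elements with a given $\rho$-sum and a given value at one terminal. If the element of least $\rho$-sum is unique, we can read it off.

By the Isolation Lemma [12], uniqueness has probability at least $1/2$ for each nonempty set. There are $6^k\cdot O(n)$ such sets. Hence $O(k+\log n)$ independent choices of $\rho$ serve all of them with probability at least $2/3$.

*Processing a state.* Rename $I/\tau$ as $I$. We describe a polynomial-time procedure that finds an edge set of deficiency at most $t$ whenever $t\ge\delta(I)$. We run it for every $t$, abandon failed runs, and keep the best edge set. This determines $\delta(I)$ and completes the state.

Extract $x$ with $m_0(x)\le t$, and let $P$ be given by Lemma 8(a). If its value is at most $t$, Lemma 4 finishes the job. Otherwise $P$ is balanced, and by Lemma 2 some member $D$ has a factor.

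No non-terminal of $D$ has a step. Otherwise its list would be an interval, and criticality would contradict Lemma 7(a). Thus $\pi_D=0$ at critical profiles, by Lemma 7(c), while $\pi_D=1$ at profiles of factors, since degree sums are even. By Lemma 5 there is a profile $y$ with $m_0(y)<\operatorname{val}(P)$ and $\pi_D(y)=1$.

Trying every member $D$, we extract such a $y$. At $y$, neither kind of decomposition in Lemma 8(b) is possible, so we obtain a factor of a member of $P$. We repair $P$ and repeat. □

### 2.4 Tables

With general lists, parity alone does not tell whether a critical piece has a factor. We will test this using the instances $I^{u,j}$. Solving them exactly would require a recursion with polynomial branching, so we keep only provisional information about them.

A *table* for an instance assigns to some states $\sigma$ an *entry* $P_\sigma$, which is a balanced decomposition of $I/\sigma$ at some profile. We view it as a barrier of $I$. To *improve* the table is to add or repair an entry. This can happen at most $3^k(n+1)$ times.

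For $\tau\le\sigma$, let $A_{\tau,\sigma}(x)$ indicate that $P_\sigma=(X,\mathcal D)$ exists and $\underline X\setminus\underline\tau$ is $\varphi_x$-positive. Define, over $\mathrm{GF}(2)$,
$$\omega_\tau=1-\sum_{\sigma>\tau}A_{\tau,\sigma}\,\omega_\sigma.$$
The table is *accurate at $x$* if for each $\tau$ exactly one $\sigma\ge\tau$ has $A_{\tau,\sigma}(x)\omega_\sigma(x)=1$, and the corresponding $P_\sigma$ is a decomposition over $\tau$ at $x$.

**Lemma 10.** *Given $x$, in time $2^{O(k)}n^{O(1)}$ we can improve the table or confirm that it is accurate at $x$.*

*Proof.* For each $\tau$ compute a decomposition $Q_\tau$ over $\tau$ at $x$. Let $\sigma$ be its state. If there is no entry $P_\sigma$, add $Q_\tau$ as this entry. If $P_\sigma\ne Q_\tau$, Lemma 6 in $I/\sigma$ lets us repair one of them. If it is $Q_\tau$, we repeat. So either the table improves, or every $Q_\tau$ equals an entry.

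Next, whenever $Q_\tau$ and $Q_\sigma$ are decompositions over a common state, either they coincide or Lemma 6 improves the table. Assume that they always coincide. Then, for $\sigma\ge\tau$, we have $Q_\tau=P_\sigma$ if and only if $Q_\sigma=P_\sigma$ and $A_{\tau,\sigma}(x)=1$. Downward induction gives $\omega_\tau(x)=[Q_\tau=P_\tau]$, and accuracy follows. □

The *exact table* contains the exact balanced decomposition of every $I/\sigma$ that has one. It cannot be improved, so it is accurate everywhere.

Call a $\mathrm{GF}(2)$-valued function $h$ on profiles *summable* if $\sum_xh(x)w(x)$ can be computed with $2^{O(k)}n^{O(1)}$ operations for weights in any extension field. For an entry $(X,\mathcal D)$ with state $\sigma$, the function
$$f(S)=\min\{|N(Z)|-c_x(Z\setminus T): Z\subseteq\underline X,\ Z\cap T=S\}$$
is submodular and independent of $x$. It has $f(\emptyset)=0$ and is computable by minimum cuts. Apply Proposition 1 to $f$, with the numbers $c_x(v)$ as variables. This sums $A_{\tau,\sigma}$, and also $A_{0,\sigma}$ with $\operatorname{val}_x(P_\sigma)$ prescribed. Since $A_{\tau,\sigma}$ and $\omega_\sigma$ depend on disjoint sets of terminals, the functions
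$$\omega_\sigma\qquad\text{and}\qquad G_{\sigma,t}=A_{0,\sigma}\,\omega_\sigma\,[\operatorname{val}_x(P_\sigma)=t]$$
are summable. Multiplication by a function of one terminal preserves summability.

Distinct profiles give distinct monomials $w(x)$. Evaluation at random weights in a field of size $2^{\Theta(n)}$ therefore tests whether a summable function vanishes, with exponentially small error [14]. By fixing the terminals one at a time, we also find the lexicographically first profile in its support, for any order of the terminals.

### 2.5 The First Optimal Profile

Provisional entries may have members with factors. The next lemma shows that they still bound the degrees of one particular solution.

Fix an order of the terminals. Let $x^*$ be the lexicographically first profile with $\delta(I_{x^*})=\delta(I)$, and let $F^*$ be optimal for $I_{x^*}$.

**Lemma 11.** *Let $u$ be a non-terminal with $d_{F^*}(u)\in K(u)$, and let $j\in K(u)$. Let $(Y,\mathcal E)$ be a barrier of $I^{u,j}$ that satisfies (D2) at $x^*$. Suppose each $E\in\mathcal E$ is critical at some profile $a^E\le_{\rm lex}x^*|_E$. Then $d_{F^*}(u)\le j$ if $u\in Y^+$, and $d_{F^*}(u)\ge j$ if $u\in Y^-$.*

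*Proof.* Write $c=c_{x^*}$. If the claim fails, the load of $u$ is $c(u)-\Delta$ for some $\Delta>0$. For $v\in\underline Y$, let $p(v)$ count the edges loading $v$ that are tokens or lead to members. Increase $p(u)$ by $\Delta$. Then $p(u)\le c(u)$.

Assign each loading token to one vertex that it loads. Every $v$ receives at most $p(v)$ tokens, and $u$ receives fewer than $p(u)$.

While some $v$ has fewer than $\min(p(v),c(v))$ tokens, augment along an alternating path from $v$. The path ends at an unassigned token, or takes a token from a vertex $v'$ that has more than $c(v')$. Such a path exists, since otherwise the reachable set $Z$ would satisfy $|N(Z)|\le c(Z)$. At least one augmentation occurs. At the end, each $v$ has $q(v)$ tokens, where
$$\min(p(v),c(v))\le q(v)\le p(v).$$

Modify $F^*$ so that each assigned token loads its vertex once and loads nothing else. On each assigned member $E$, change the profile to $a^E$ and satisfy all vertices. Leave everything else unchanged.

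Now $u$ has degree $j\in K(u)$. Any other signed vertex $v$ keeps its degree if $q(v)=p(v)$. If $q(v)<p(v)$, its load falls but remains at least $c(v)$, so its distance from $K_{x^*}(v)$ falls. Hence no vertex has a larger deficiency than before, and the profile is lexicographically no larger.

By the choice of $F^*$ and $x^*$, we must have $q=p$. Moreover, on every assigned member $E$, we have $a^E=x^*|_E$ and $F^*$ already satisfied all vertices. As $q=p$, the first augmentation ended at an unassigned token. This token is a member $E$ without loading edges. Thus $F^*$ restricts to a factor of $E$ at $a^E$, contradicting criticality. □

### 2.6 The Algorithm

Suppose we know the exact table of $I$, except for the entry of the state $0$. The hypothesis of Lemma 8 then holds, by Lemma 4. Let $P_0=P$ be a balanced decomposition of value $t$. We want to find a factor of a member of $P$, or conclude that $P$ is exact.

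From the exact table take $g_0=\omega_0$, and $g_\sigma=G_{\sigma,t}$ for its entries $\sigma\ne0$. These functions do not depend on the missing entry. By accuracy, $g_0(x)=1$ if and only if the exact decomposition at $x$ is balanced.

For every non-terminal $u$ and every $j\in K(u)$ we keep an *auxiliary table* for $I^{u,j}$, initially empty. For a hole $r$ of $u$, let $h^\pm_{u,r}$ be the sum of $G_{\sigma,t}$ over those entries in the table of $I^{u,r\pm1}$ that give $u$ the sign $\pm$. For a step $(u,b)$ put
$$\mathrm{lo}_{u,b}=\sum_{r<b}h^+_{u,r},\qquad \mathrm{hi}_{u,b}=\sum_{r>b}h^-_{u,r}.$$

We test the following conditions, with all identities taken over $\mathrm{GF}(2)$.

- **(T1)** In the exact table, $G_{\sigma,s}=0$ for all $\sigma\ne0$ and $s<t$.
- **(T2)** For each step $(u,b)$,
$$\mathrm{lo}_{u,b}+\mathrm{hi}_{u,b}=\sum_{\sigma:\,u\in V(P_\sigma)}g_\sigma.$$
- **(T3)** For each member $D$ of $P$,
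$$\sum_{(u,b):\,u\in D}\mathrm{hi}_{u,b}=\sum_\sigma g_\sigma\sum_{E}\pi_E,$$
where $E$ ranges over the members of $P_\sigma$ contained in $D$.
- **(T4)** For each auxiliary entry with $\omega_\sigma\neq0$, every member $E$ is critical at the lexicographically first element of $\{x|_E:\omega_\sigma(x)=1\}$.

By Section 2.4, in randomized time $2^{O(k)}n^{O(1)}$ we can confirm these conditions or find a profile that witnesses a failure.

**Lemma 12.** *Given a profile $x$ that witnesses a failure, in time $2^{O(k)}n^{O(1)}$ we can improve an auxiliary table or find a factor of a member of $P$.*

*Proof.* Call either outcome *progress*. We perform the steps below, assume that none makes progress, and show that no condition fails at $x$.

By Lemma 10, all auxiliary tables are accurate at $x$. So $x$ does not witness a failure of (T4). Let $R$ be the decomposition from Lemma 8(b). Then (T1) holds at $x$, and $g_\sigma(x)=1$ precisely when $R=P_\sigma$ and $\operatorname{val}_x(R)=t$. If $R$ has value $t$, Lemma 6 gives $V(R)\subseteq V(P)$. Each member of $R$, being connected, then lies in a member of $P$.

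*Claim.* We have $h^+_{u,r}(x)=1$ if and only if $R$ has value $t$, the vertex $u$ lies in a member $E$ of $R$, and $r=\max L_u(E,x)$.

Let $Q$ be the entry that accuracy selects as a decomposition of $I^{u,r+1}$ at $x$. Then $h^+_{u,r}(x)=1$ means that $Q$ has value $t$ and gives $u$ the sign $+$.

We need one further barrier. Suppose $R$ has value $t$, the vertex $u$ lies in its member $E$, and $r'=\max L_u(E,x)$ is a hole. Replace $E$ in $R$ by the decomposition from Lemma 7(b). This gives a barrier $R'$ of $I^{u,r'+1}$ that has value $t$ and gives $u$ the sign $+$. By Lemmas 5 and 4, a factor of one of its new members yields a factor of $E$.

Consequently, a factor of a member of $Q$, $R$ or $R'$ either is impossible or gives progress. To *play* a decomposition against one of these barriers means to apply Lemma 4, with the signing of the barrier, followed by Lemma 2. This is legitimate because the costs of vertices other than $u$ do not depend on the list of $u$.

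Suppose $h^+_{u,r}(x)=1$. Play $Q$ against $R$ using Lemma 4(c). Then $u$ has degree $r+1-e$, is signed by $R$ or lies in $V(R)$, and has cost at least $\operatorname{val}_x(R)-t+e\ge e$. Since $r-1\in K(u)$, this cost is at most $|e-2|$. Hence $e=1$ and $R$ has value $t$. A signed vertex whose degree is a hole has negative cost, so $u$ lies in a member $E$.

Let $r'=\max L_u(E,x)$. Playing $R$ against $Q$ with $j=r'$ gives $t\le(t-1)+(r+1-r')$, so $r'\le r$. Criticality gives $r'>\min K(u)$, so $r'$ is a hole. Playing $Q$ against $R'$ now gives
$$t\le(t-e)+(r'+1)-(r+1-e).$$
Thus $r'=r$.

Conversely, suppose the three conditions of the claim hold. If $Q$ had value less than $t$, Lemma 4(a) would give deficiency less than $t$ in $I$, and Lemma 2 would give progress. Playing $R$ against $Q$ with $j=r$ therefore shows that $Q$ has value $t$, and that $u$ has the sign $+$ or lies in $V(Q)$. Lemma 6 gives $V(Q)\subseteq V(R')$, which excludes the second case. The claim follows.

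The symmetric claim holds for $h^-_{u,r}$ and $\min L_u(E,x)$. Note that $\max L_u$ is a hole when $L_u$ lies below a step, and $\min L_u$ is a hole when it lies above one.

So if $R$ has value $t$ and $u\in V(R)$, then $\mathrm{lo}_{u,b}(x)$ and $\mathrm{hi}_{u,b}(x)$ indicate on which side of the step $L_u$ lies. Otherwise both vanish. Now (T2) holds at $x$ by Lemma 7(a), and (T3) by Lemma 7(c). □

**Lemma 13.** *If (T1)–(T4) hold, then $P$ is exact.*

*Proof.* Otherwise $\delta(I)<t$, by Lemmas 5 and 4. Take $x^*$ and $F^*$ from Section 2.5. The exact decomposition at $x^*$ has value $\delta(I)$, so it is balanced by (T1). Hence $g_0(x^*)=1$, and all other $g_\sigma$ vanish at $x^*$. By Lemma 2 in $I_{x^*}$, the set $F^*$ restricts to a factor, at $x^*$, of some member $D$ of $P$. As the proof of Lemma 2 shows, we may choose $D$ without loading edges.

Let $(u,b)$ be a step in $D$. By (T2), exactly one of $\mathrm{lo}_{u,b}(x^*)$ and $\mathrm{hi}_{u,b}(x^*)$ equals 1.

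Suppose it is the first. Then, for some $j\le b$, an entry of the table of $I^{u,j}$ gives $u$ the sign $+$ and has $A_{0,\sigma}(x^*)=\omega_\sigma(x^*)=1$. By (T4), this entry satisfies the hypotheses of Lemma 11. Thus $d_{F^*}(u)\le b$. If it is the second, then symmetrically $d_{F^*}(u)>b$.

So $\mathrm{hi}_{u,b}(x^*)=[d_{F^*}(u)>b]$. Modulo 2, the left side of (T3) at $x^*$ is therefore
$$\sum_{v\in D}\bigl(d_{F^*}(v)-\min K_{x^*}(v)\bigr)=b_D+\sum_{v\in D}\min K_{x^*}(v)=\pi_D(x^*)+1.$$
The right side is $\pi_D(x^*)$, a contradiction. □

*Proof of Theorem 3.* We build the exact table, in order of decreasing $|\underline\tau|$. For each $\tau$, rename $I/\tau$ as $I$ and proceed as follows.

1. If $\omega_0=0$, there is no entry. Otherwise find $x$ with $\omega_0(x)=1$. Lemma 8(a) gives a balanced decomposition $P$.
2. Test (T1)–(T4). If they hold, store $P$ as the entry.
3. Otherwise use Lemma 12 to improve an auxiliary table or to repair $P$, and return to step 2.

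Lemma 13 shows that the stored entries are exact. For each state there are at most $3^kn^{O(1)}$ rounds, each taking time $2^{O(k)}n^{O(1)}$. With a sufficiently large field of size $2^{O(n)}$, all random tests are correct with probability at least $2/3$.

The original instance has a factor if and only if the state $0$ has an entry of value 0. In that case Lemma 4 constructs a factor, which we verify. □

## 3 Hardness

We show that the gap condition of Theorem 3 is necessary, and then give lower bounds matching Theorems 1 and 2.

### 3.1 W[1]-Hardness

**Theorem 4.** *Let $A$ be a finite set of nonnegative integers with a long gap. GENERAL FACTOR for bipartite graphs $(U\uplus V,E)$ with $K(u)=A$ for all $u\in U$ is W[1]-hard for the parameter $|V|$.*

*Proof.* Let $a$ and $a+g$ be successive elements of $A$ with $g\ge3$. We make every vertex of $U$ adjacent to the same $\max A-3$ auxiliary vertices of $V$. Of these, $a$ have the list $\{|U|\}$, another $g-3$ allow all degrees, and the rest have the list $\{0\}$. Each vertex of $U$ has three further neighbours. It can take all three edges to them, or none, and nothing else. A *bundle* of $M$ such vertices on a triple thus adds one freely chosen number from $\{0,\dots,M\}$ to all three degrees.

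Write CLIQUE, with clique size $\ell$, as a system of binary constraints on $\ell$ variables with domain $\{0,\dots,N-1\}$. Replace each variable by a path of $\ell-1$ copies linked by equalities, and give each copy one adjacency constraint. Now every variable occurs in at most three constraints.

Represent each variable by a bundle of size $N-1$. For a constraint $(z,z')\in R$, add a bundle of size $N(N-1)$ on new vertices $p,q,r$ with
$$K(p)=\{N\alpha:0\le\alpha<N\},\quad K(q)=\{(N+1)\alpha:0\le\alpha<N\},$$
$$K(r)=\{N\alpha+\beta:(\alpha,\beta)\in R\}.$$
Put $q$ in the triple of $z$, and $r$ in the triple of $z'$. Complete the triples with new vertices that allow all degrees.

The lists of $p$ and $q$ force the new bundle to carry $Nz$. The list of $r$ then enforces the constraint. Finally, $|V|=O(\ell^2)$. □

**Corollary 1.** *Let $\mathcal C$ be any class of finite sets of nonnegative integers. GENERAL FACTOR with all but $k$ lists in $\mathcal C$ is randomized fixed-parameter tractable if no list in $\mathcal C$ has a long gap, and W[1]-hard otherwise. The same holds for bipartite graphs with lists from $\mathcal C$ on $U$ and the parameter $|V|$.*

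### 3.2 Optimality of the Bases

**Theorem 5.** *Suppose that, for some $\varepsilon>0$, instances in which all non-terminals have the list $\{1\}$ can be decided*

*(a) in time $(2-\varepsilon)^kn^{O(1)}$ when the terminals form one side of a bipartite graph, or*

*(b) in time $(3-\varepsilon)^kn^{O(1)}$ on all graphs.*

*Then, for some $\varepsilon'>0$, satisfiability of CNF formulas with $N$ variables and $m$ clauses of arbitrary width can be decided in time $(2-\varepsilon')^Nm^{O(1)}$. The same implication holds for randomized algorithms.*

Let $\Sigma=\{0,1\}$ in case (a) and $\Sigma=\{-1,0,1\}$ in case (b). The *type* of $y\in\Sigma^N$ is the pair $(n_+,n_-)$ counting its entries $1$ and $-1$.

**Lemma 14.** *Given $m$ constraints of arity at most $q\le N$ on $y\in\Sigma^N$, and a type $(n_+,n_-)\ne(0,0)$, we can construct an instance of the respective kind with $N+1$ terminals that has a factor if and only if there is a solution of that type. The time is polynomial in $m$, $N$ and $\sum_{j\le q}\binom Nj3^j$.*

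*Proof.* A *pattern* is a vector $s\in\Sigma^N$ with between 1 and $q$ nonzero entries. Say that $y$ *meets* $s$ if $y_i=s_i\ne0$ for some $i$.

The constant 1 and the functions $[y_i\ne a]$, for $a\in\Sigma\setminus\{0\}$, span all integer functions of $y_i$ over the integers. Their products over distinct variables have the form $1-[y\text{ meets }s]$. So the number of violated constraints is an integer affine combination of the indicators $[y\text{ meets }s]$, with coefficients $m2^{O(q)}$.

The number of patterns met by $y$ depends only on its type. After adding a common constant to all coefficients, we thus obtain integers $m_s\ge0$ and $h$ such that, for every $y$ of the given type,
$$H(y):=\sum_sm_s[y\text{ meets }s]=h-\#\{\text{constraints violated by }y\}.$$

Take terminals $v_0,\dots,v_N$, where $v_0$ allows all degrees. A *selector* is a vertex $u$ with list $\{1\}$, which chooses one of its *options*. The option $0$ is an edge $uv_0$. The option $\mathbf e_i$ is an edge $uv_i$. The option $-\mathbf e_i$ is a path $uwv_i$ through a new vertex $w$ with list $\{1\}$. If $b_i$ such paths end at $v_i$, then $v_i$ has degree $b_i+x_i$, where $x$ is the sum of all chosen options.

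Put
$$\mu=\sum_sm_s,\qquad \alpha=\mu+|h|,\qquad R=\alpha(n_++n_-)-h,$$
$$M_-=\mu+R+\alpha N+1,\qquad M_+=(N+1)M_-.$$
We create

1. for each pattern $s$, a group of $m_s$ selectors with the options $0$ and $s_i\mathbf e_i$ $(1\le i\le N)$;
2. $R$ selectors with all options $a\mathbf e_i$, where $a\in\Sigma$;
3. $M_+n_+$ selectors with all options $\mathbf e_i$, and $M_-n_-$ selectors with all options $-\mathbf e_i$.

The list of $v_i$ allows $x_i$ to be $\alpha+M_+$, $0$ or $-\alpha-M_-$. These values encode $y_i=1,0,-1$. In case (a) the last value is omitted and no negative option occurs, so the graph is bipartite as required.

Let $y$ be a solution of the given type. If $y$ meets $s$, let the selectors of $s$ choose a nonzero option that agrees with $y$. Otherwise let them choose $0$. They contribute $h$ units in total, and at most $\alpha$ to each coordinate. The second group brings the sum to $\alpha y$, and the third completes a factor.

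Conversely, let a factor encode $y$ of type $(n_+',n_-')$. Summing the coordinates of $x$ gives
$$|M_+(n_+'-n_+)-M_-(n_-'-n_-)|\le\mu+R+\alpha N<M_-.$$
Hence $(N+1)(n'_+-n_+)=n'_--n_-$, and the two types agree. Therefore
$$\alpha(n_++n_-)+M_+n_++M_-n_-=\langle x,y\rangle\le H(y)+R+M_+n_++M_-n_-.$$
Thus $H(y)\ge h$, and $y$ is a solution. □

*Proof of Theorem 5.* In case (b), choose integers $g,g'$ with $(3-\varepsilon)^{g'}<2^g\le3^{g'}$. Represent each group of $g$ Boolean variables by $g'$ ternary variables, through a surjection. In both cases apply Lemma 14 to every type, and check $y=0$ directly. For some $1<\theta<2$, this decides formulas of width $q$ with $N'\le N$ variables in time $\theta^{N'}W$. Here $W$ is polynomial in $m$, $N$ and $\sum_{j\le O(q)}\binom{O(N)}j3^j$.

Now use Schuler's width reduction [13], with $q=\lceil\log_\theta(m+1)\rceil$. While some clause has more than $q$ literals, select $q$ of them and branch. Either shorten the clause to these literals, or set all of them to false. At most $\binom{m+r}r\le(m+1)^r\le\theta^{qr}$ leaves use the second branch $r$ times, and they have $N-qr$ variables. The total time is $O(N\theta^NW)$.

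If $m\le2^{\gamma N}$, then $W=2^{O(\gamma\log(1/\gamma))N}N^{O(1)}$. This suffices for a small constant $\gamma>0$. For larger $m$, exhaustive search is polynomial in $m$. □

## 4 Conclusion

We have shown that Cornuéjols's gap condition also marks the boundary of randomized fixed-parameter tractability when $k$ vertices are exempt from it. Within this boundary, single-exponential time suffices. For the problem of Gutin et al. the base is 2, and for classical lists in arbitrary graphs it is 3. Both bases are optimal unless CNF satisfiability has exponentially faster algorithms.

Two questions remain open. We have not determined the optimal base in Theorem 3: our lower bound is 3, and our algorithm has a larger constant. We also do not know whether Theorems 2 and 3 can be derandomized.

## References

[1] N. Bojikian, A. Firbas, R. Ganian, H. P. Hoang, K. Szilágyi. Not all degree constraints are created equal when computing spanning trees. arXiv:2608.25530.

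[2] S. Chen, T. Jiang, Y. Zhu. Subexponential-time exact-one hitting set. arXiv:2611.00994.

[3] G. Cornuéjols. General factors of graphs. *J. Combin. Theory Ser. B* 45 (1988).

[4] H. Derksen, A. Fink. Valuative invariants for polymatroids. *Adv. Math.* 225 (2010).

[5] G. Gutin, E. J. Kim, A. Soleimanfallah, S. Szeider, A. Yeo. Parameterized complexity results for general factors in bipartite graphs with an application to constraint programming. *Algorithmica* 64 (2012). arXiv:1106.3527.

[6] Y. Kobayashi. Optimal general factor problem and jump system intersection. arXiv:2209.00779.

[7] W. Kook, V. Reiner, D. Stanton. A convolution formula for the Tutte polynomial. *J. Combin. Theory Ser. B* 76 (1999).

[8] L. Lovász. The factorization of graphs II. *Acta Math. Acad. Sci. Hungar.* 23 (1972).

[9] H. Lu, Q. Yu. An alternative proof of the $H$-factor theorem. arXiv:1104.5113.

[10] H. Lu, W. Wang, J. Yan. Antifactors of regular bipartite graphs. arXiv:1511.09277.

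[11] D. Marx, G. S. Sankar, P. Schepper. Degrees and gaps: tight complexity results of general factor problems parameterized by treewidth and cutwidth. arXiv:2105.08980.

[12] K. Mulmuley, U. V. Vazirani, V. V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica* 7 (1987).

[13] R. Schuler. An algorithm for the satisfiability problem of formulas in conjunctive normal form. *J. Algorithms* 54 (2005).

[14] J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. *J. ACM* 27 (1980).

[15] A. Sebő. Matchings: source, goal and faithful companion. arXiv:2602.03966.

[16] S. Shao, C. Xu. Strongly polynomial combinatorial reductions for weighted general factors and valuated jump system intersection. arXiv:2612.45404.
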